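\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\fh}{{\mathfrak{h}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\fn}{{\mathfrak{n}}}
\newcommand{\fsp}{{\mathfrak{sp}}}
\newcommand{\Lie}{{\mathcal{L}}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title[Lie deformations of the Poisson bracket]
{Lie Deformations of the Poisson Bracket on a Symplectic Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The commutator of a star product deforms the Poisson bracket. We ask
conversely whether the Jacobi identity alone forces a deformed bracket to come
from a product, with no locality assumption and allowing singularities. We
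answer this for filtered deformations over every conical symplectic
singularity, and for formal deformations over every smooth affine symplectic
variety of dimension at least four with vanishing first Betti number. In both
settings the exceptions are accounted for by Poisson traces. Nilpotent orbits
are never exceptional: modulo constants, a filtered Lie algebra whose symbols
are the functions on a nilpotent orbit is a quantisation or a Poisson
deformation of that orbit. The proof shows that the relevant cocycles depend,
up to coboundaries, on finite jets at one point. It then embeds the deformed
Lie algebra in a Moyal algebra and shows that the image is closed under
multiplication.
\end{abstract}
\maketitle

\section{Introduction}
Must a deformation of a Poisson algebra, regarded only as a Lie algebra, come
from a deformation of its product? For smooth symplectic manifolds and
bidifferential cochains, this belongs to the classical theory of
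Vey~\cite{vey}, Flato, Lichnerowicz, and Sternheimer~\cite{fls}, and De~Wilde
and Lecomte~\cite{dwl}. The question also arises in representation theory and
in the theory of higher spin fields, where neither hypothesis is available.
There the underlying space is a singular cone, typically the closure of a
nilpotent orbit, and a deformation is just a list of structure constants
satisfying the Jacobi identity. The standard examples, such as Feigin's
${\mathfrak{gl}}(\lambda)$~\cite{feigin} and the symmetry algebra of the
Laplacian~\cite{eastwood}, are associative by construction. For the minimal
orbits of orthogonal groups, uniqueness results have been obtained by solving
the Jacobi identities directly, by Fradkin and Vasiliev~\cite{fv} and by
Boulanger, Ponomarev, Skvortsov, and Taronna~\cite{bpst}. Their hypotheses
differ from ours in that they prescribe the spins rather than the leading term
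of the bracket. For general symplectic singularities, Namikawa~\cite{namikawa}
and Losev~\cite{losev} have classified the deformations that do have a product.
As far as we know, it has remained open whether there are others, even for
nilpotent orbits. This is the question settled here.

Several ingredients of the proof have precedents. Reduction to an isotropy
algebra is standard in Gelfand--Fuks cohomology~\cite{fuks}. Janssens and
Vizman~\cite{jv} describe continuous scalar cocycles of a Poisson Lie algebra
by means of $1$-forms, and the Leibniz rule (\ref{leibnizc}) below is an
algebraic counterpart of this. Our use of the Artin--Rees lemma is modelled on
pro-excision~\cite{morrow}.

\section{Definitions and statements of results}\label{statements}
Throughout, $X$ is an irreducible normal complex affine variety of positive
dimension, and $A=\C[X]$ carries a Poisson bracket that is non-degenerate on
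the smooth locus~$X^\circ$. We write $H_f=\{f,\,\cdot\,\}$ and define the
symplectic form on $X^\circ$ by $\iota_{H_f}\omega=df$. The Lie algebra of
Hamiltonian vector fields is
$$\fa=A/\C.$$
A \emph{trace} is a linear functional on $A$ that vanishes on $\{A,A\}$, the
span of all brackets. Lie algebra cochains are arbitrary alternating
multilinear maps, and their differential is denoted by~$\partial$.

\begin{definition}
A deformation of $\fa$ is a $\C[[t]]$-bilinear Lie bracket on $\fa[[t]]$ that
reduces modulo $t$ to the Poisson bracket.
\end{definition}
\noindent There are two evident sources of deformations, namely Poisson
deformations of $A$ and star products. The following standard notion
(see~\cite{landsman}) covers both.
\begin{definition}
A Jordan--Lie structure on $A[[t]]$ consists of an element $h\in t\C[[t]]$, a
commutative product $\circ$ with unit $1$, and a Lie bracket, both
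$\C[[t]]$-bilinear and reducing modulo $t$ to the operations of $A$, such that
\begin{align}
[f,g\circ u]&=[f,g]\circ u+g\circ[f,u],\label{leibniz}\\
(f\circ g)\circ u-f\circ(g\circ u)&=h\,[g,[f,u]].\label{associator}
\end{align}
A deformation of $\fa$ is multiplicative if it is induced by the bracket of a
Jordan--Lie structure on~$A[[t]]$.
\end{definition}
\noindent If $h=0$, we have a Poisson algebra. If $h=\nu^2\neq0$, then
\begin{equation}\label{star}
f\star g=f\circ g+\nu[f,g]
\end{equation}
is an associative product with commutator $2\nu[f,g]$. In general one must
adjoin $t^{1/2}$ in order to form~$\nu$.

\begin{theorem}\label{general}
Every deformation of $\fa$ is multiplicative in each of the following cases.
\begin{enumerate}
\item[(a)] $A=\{A,A\}$.
\item[(b)] $\dim X\geq4$, $H^1(X^\circ,\C)=0$, and $A=\C+\{A,A\}$.
\item[(c)] $\dim X\geq4$, $H^1(X^\circ,\C)=0$, and $[\omega]\neq0$ in
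$H^2(X^\circ,\C)$.
\end{enumerate}
\end{theorem}
Some hypothesis is needed. Let $E$ be a vector field with
$\Lie_E\omega=\omega$ and put $Df=Ef-f$. Then $D$ is a derivation of the
Poisson bracket and $[E,H_f]=H_{Df}$. For a trace $\tau$ with $\tau(1)=0$, the
formula
\begin{equation}\label{twist}
c_\tau(f,g)=\tau(f)Dg-\tau(g)Df
\end{equation}
defines a cocycle of~$\fa$. We shall see that it is incompatible with any
product if $\tau\neq0$. For smooth varieties this leads to a topological
criterion.
\begin{theorem}\label{smooth}
Suppose that $X$ is smooth of dimension $2n\geq4$ and $H^1(X,\C)=0$. Then $\fa$
has a deformation that is not multiplicative if and only if $\omega$ is exact
and $H^{2n}(X,\C)\neq0$.
\end{theorem}

Now suppose that $X$ is a \emph{conical symplectic singularity}. This means
that $\omega$ extends to a regular form on a resolution~\cite{beauville} and
that $A=\bigoplus_{i\geq0}A_i$ is graded, with $A_0=\C$ and
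$\{A_i,A_j\}\subset A_{i+j-d}$ for some $d>0$.
\begin{definition}
A filtered deformation of $\fa$ is a Lie algebra $L$ with an exhaustive
filtration $0=L_0\subset L_1\subset\cdots$ such that
$[L_i,L_j]\subset L_{i+j-d}$, together with an isomorphism of graded Lie
algebras $\gr L\simeq\fa$.
\end{definition}
\noindent After splitting the filtration, the bracket of $L$ becomes
$\sum_kC_k$, where $C_k$ has degree $-d-k$. Then $\sum_kt^kC_k$ is a
deformation of~$\fa$. Let us call a Jordan--Lie structure \emph{graded} if the
coefficients of $t^k$ in its product and bracket have degrees $-k$ and $-d-k$
and if $h\in\C t^{2d}$. We say that $L$ is \emph{multiplicative} if
$\sum_kt^kC_k$ is induced by a graded Jordan--Lie structure. In that case we
may set $t=1$ and, after a rescaling if $h\neq0$, we obtain an isomorphism of
filtered Lie algebras
$$L\simeq B/\C.$$
Here $B$ is either a filtered Poisson deformation of $A$ or, by (\ref{star}),
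a filtered quantisation of $A$ with its commutator. Conversely, every such $B$
gives a multiplicative filtered deformation~$B/\C$.
\begin{theorem}\label{conical}
Let $X$ be a conical symplectic singularity. All filtered deformations of $\fa$
are multiplicative if and only if $A_e\subset\{A,A\}$ for every $e>d$.
\end{theorem}
\noindent The condition can fail. On the surface $xy=z^4$, with its grading
from $\C^2$, we have $d=2$, and $z^2\in A_4$ is not a sum of brackets.

The algebras $B$ are known. By \cite{namikawa,losev}, there are a
finite-dimensional vector space ${\mathfrak{P}}$ and a finite group $W$ acting
on it such that the filtered Poisson deformations of $A$ and its filtered
quantisations are each classified by~${\mathfrak{P}}/W$. If the singular locus
has codimension at least $4$, then ${\mathfrak{P}}=H^2(X^\circ,\C)$. Thus,
whenever its condition holds, Theorem~\ref{conical} gives a complete list of
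the filtered deformations of~$\fa$.
\begin{corollary}\label{orbits}
Let ${\mathcal{O}}$ be a non-zero nilpotent orbit in a complex semisimple Lie
algebra, or a connected cover of one. Every filtered deformation of the Lie
algebra $\C[{\mathcal{O}}]/\C$ is isomorphic to $B/\C$ for a filtered
quantisation or filtered Poisson deformation $B$ of~$\C[{\mathcal{O}}]$.
\end{corollary}
\begin{corollary}\label{minimal}
Let ${\mathcal{O}}$ be the minimal nilpotent orbit in a simple Lie algebra
$\fg$ not of type~$A$, and let $J\subset{\mathfrak{U}}(\fg)$ be the Joseph
ideal. Every filtered deformation of $\C[{\mathcal{O}}]/\C$ is isomorphic
either to $\C[{\mathcal{O}}]/\C$ or to $({\mathfrak{U}}(\fg)/J)/\C$.
\end{corollary}
\noindent For $\fg={\mathfrak{so}}(n+2)$ with $n\geq3$ and $n\neq4$, the ring
$\C[{\mathcal{O}}]$ consists of the complex conformal Killing tensors on
${\mathbb{R}}^n$, and ${\mathfrak{U}}(\fg)/J$ is the algebra of higher
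symmetries of the Laplacian~\cite{eastwood}. Modulo constants, the commutator
of these symmetries is therefore the only non-trivial way to add lower order
terms to the Schouten bracket of conformal Killing tensors.

\section{Cocycles at a smooth point}\label{local}
Fix $x\in X^\circ$, with maximal ideal $\fm$, and let $M\supset A$ be the
completed local ring at~$x$. Choose formal Darboux coordinates, so that
$\{f,g\}=\pi^{ij}f_ig_j$ with $\pi^{ij}$ constant and subscripts denoting
partial derivatives. Put
$$\Pi^r(f,g)=\pi^{i_1j_1}\cdots\pi^{i_rj_r}f_{i_1\cdots i_r}g_{j_1\cdots j_r}.$$
Then $\Pi^3$ is Vey's cocycle. Let $V_j\subset M$ be the space of homogeneous
polynomials of degree~$j$. Thus $V_2$ is the symplectic Lie algebra $\fsp$,
each $V_j$ is an irreducible $\fsp$-module, and $V=V_1$ is isomorphic to both
the tangent and cotangent spaces at~$x$. We write
$\Lambda^2V=\C\oplus\Lambda^2_\circ V$.

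The isotropy algebra of $x$ in $\fa$ may be identified with $\fh=\fm^2$. Each
$\fm^j$ with $j\geq2$ is an ideal in $\fh$, and $\fsp$-modules are
$\fh$-modules through $\fh/\fm^3=\fsp$. A cochain of $\fh$ need not be
determined by jets at~$x$, and this is the main difficulty. We shall often use
the identity
\begin{equation}\label{cyclic}
\{f,ab\}+\{a,bf\}+\{b,fa\}=0.
\end{equation}
It shows that, in any Poisson algebra $A$,
\begin{equation}\label{square}
\{A,I^2\}\subset\{I,I\}\quad\mbox{for every ideal $I$ of the ring $A$.}
\end{equation}
Here is a version of (\ref{square}) for tensors, on which $f\in A$ acts by
applying $H_f$ to each factor in turn and summing.

\begin{lemma}\label{tensors}
$A\cdot(\fm^8)^{\otimes3}\subset\fm^3\cdot(\fm^3)^{\otimes3}$.
\end{lemma}
\begin{proof}
Number the factors of $A^{\otimes4}$ from $0$ to~$3$. The action is the map
$\Lambda=\Lambda_1+\Lambda_2+\Lambda_3:A^{\otimes4}\to A^{\otimes3}$, where
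$\Lambda_i$ brackets factor $0$ into factor~$i$. Let $I_i$ be the kernel of the
map that instead multiplies factor $0$ into factor~$i$. The Poisson bracket is
a biderivation, so as a map of $A\otimes A$-modules $A\otimes A\to A$ it is a
differential operator of order at most two. Hence $\Lambda_i(I_i^3)=0$, and
$\Lambda$ vanishes on $I_1^3I_2^3I_3^3$.

Let $\fm_i$ be the ideal generated by $\fm$ in factor~$i$. For $i\geq1$ we have
$\fm_i\subset\fm_0+I_i$, whence $\fm_i^5\subset\fm_0^3+I_i^3$. Therefore
$$\fm_1^8\fm_2^8\fm_3^8\subset
\fm_0^3\fm_1^3\fm_2^3\fm_3^3+I_1^3I_2^3I_3^3,$$
and it remains to apply~$\Lambda$.
\end{proof}

\begin{lemma}\label{Hone}
$H^1(\fh,U)=0$ for $U=V$ and for $U=\Lambda^2_\circ V$.
\end{lemma}
\begin{proof}
A cocycle $\beta$ satisfies $\beta(\{f,a\})=f\cdot\beta(a)$ for $f\in\fh$ and
$a\in\fm^3$. It therefore vanishes on $\{\fm^3,\fm^3\}$, which contains
$\{\fh,\fm^6\}$. So $\beta(\fm^6)$ consists of invariant vectors and is zero.
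The restriction of $\beta$ to $\fm^3$ is now a homomorphism
$\fm^3/\fm^6\to U$. It vanishes because $V_3$, $V_4$, and $V_5$ do not occur
in~$U$. Thus $\beta$ is a cocycle of $\fsp$, and Whitehead's lemma applies.
\end{proof}

\begin{lemma}\label{Htwo}
$H^2(\fh,V)$ is spanned by the class of $(f,g)\mapsto H_{\Pi^3(f,g)}(x)$.
\end{lemma}
\begin{proof}
Let $c$ be a cocycle. For $f\in\fh$ and $a,b\in\fm^3$, the cocycle identity
reads
\begin{equation}\label{cocycle}
f\cdot c(a,b)=c(\{f,a\},b)+c(a,\{f,b\})-c(f,\{a,b\}).
\end{equation}
Its left hand side vanishes if $f\in\fm^3$. Define
$T:(\fm^3)^{\otimes3}\to V$ by
$$T(a,b,e)=c(a,be)+c(b,ea)+c(e,ab).$$
By (\ref{cocycle}) and (\ref{cyclic}), $T$ is $\fh$-equivariant. In particular
it vanishes on $\fm^3\cdot(\fm^3)^{\otimes3}$. Lemma~\ref{tensors} shows that
its values on $(\fm^8)^{\otimes3}$ are invariant, hence zero. With $\fn=\fm^8$,
we have obtained
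\begin{equation}\label{leibnizc}
c(a,be)=c(ab,e)+c(ae,b)\quad\mbox{for }a,b,e\in\fn.
\end{equation}

For $f\in\fh$ and $u,v\in\fn$, put $\gamma_f(u,v)=c(u,vf)-c(uf,v)$. Two
applications of (\ref{leibnizc}) give $\gamma_f(u,wv)=\gamma_f(uw,v)$ for
$w\in\fn$. So for $g\in A$ we have
$\gamma_f(uwg,v)=\gamma_f(u,wgv)=\gamma_f(uw,gv)$, and $\gamma_f$ defines a
linear map on the finitely generated $A$-module $F=\fn^2\otimes_A\fn$. The
kernel of the multiplication map $F\to A$ is supported at $x$ and so is
annihilated by a power of~$\fm$. By the Artin--Rees lemma, there is a $j$ such
that multiplication is injective on~$\fm^jF$. Put $l=j+16$.

Take $u,v,b\in\fm^l$ and write $g'=\{g,b\}$ for any~$g$. The cocycle identities
for $(vf,b,u)$ and $(uf,b,v)$ are
\begin{align*}
c(v'f+vf',u)-c(u',vf)+c(\{u,vf\},b)&=0,\\
c(u'f+uf',v)-c(v',uf)+c(\{v,uf\},b)&=0.
\end{align*}
Adding them and using (\ref{leibnizc}) and (\ref{cyclic}), we find
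\begin{equation}\label{key}
c(\{f,uv\},b)+c(uv,\{f,b\})=-\gamma_f(u'\otimes v+v'\otimes u).
\end{equation}
The tensor on the right lies in $\fm^jF$, and its image in $A$ is $\{uv,b\}$.

Put $K=2l$ and suppose that $a_i,b_i\in\fm^K$ satisfy $\sum\{a_i,b_i\}=0$.
Write each $a_i$ as a sum of products $uv$ as above. The corresponding tensors
in (\ref{key}) add up to zero, by the choice of~$j$. Hence (\ref{cocycle})
gives $f\cdot\sum c(a_i,b_i)=0$ for all $f\in\fh$, and so
$\sum c(a_i,b_i)=0$. In other words, on $\fm^K$ the value $c(a,b)$ is a linear
function of~$\{a,b\}$. After subtracting a coboundary we may suppose that
$c(\fm^K,\fm^K)=0$.

Now (\ref{cocycle}) gives $c(\fh,Q)=0$, where $Q=\{\fm^K,\fm^K\}$. Let
$a\in\fm^{2K}$. Then $\{\fh,a\}\subset Q\cap\fm^{2K}$ by (\ref{square}), so the
cocycle identity for $(f,g,a)$ says that $f\mapsto c(f,a)$ is a $1$-cocycle. By
Lemma~\ref{Hone}, $c(f,a)=f\cdot\beta(a)$ for a unique $\beta(a)\in V$. The map
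$\beta$ is linear and vanishes on $Q\cap\fm^{2K}$. Extend it linearly
to~$\fh$. Then $c-\partial\beta$ vanishes on $\fh\times\fm^{2K}$.

We are left with a cocycle of the finite-dimensional Lie algebra
$\fh/\fm^{2K}$, which has Levi factor~$V_2$. By the Hochschild--Serre theorem
and Whitehead's lemmas, we may suppose that $c$ is $\fsp$-equivariant and
vanishes when either argument is in~$V_2$. The space
${\mathrm{Hom}}_{\fsp}(V_i\otimes V_k,V)$ is one-dimensional if $|i-k|=1$ and
zero otherwise. For $i\geq4$, the cocycle identity on
$V_3\times V_{i-1}\times V_{i+1}$ therefore reduces to
$c(\{V_3,V_{i-1}\},V_{i+1})=0$, and $\{V_3,V_{i-1}\}=V_i$ by irreducibility.
Only the component on $V_3\times V_4$ remains. The cocycle in the statement is
a non-zero cocycle of this form, so $c$ is a multiple of it.
\end{proof}

The next lemma will be needed both at $x$ and at a variable point. Let $S$ be a
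commutative $\C$-algebra and extend the bracket $S$-bilinearly to
$A_S=S\otimes A$.
\begin{lemma}\label{traces}
Let $I$ be an ideal of the ring $A_S$ such that $\bigoplus I^j/I^{j+1}$ is
isomorphic to $S\otimes\bigoplus V_j$ as a graded Poisson algebra over~$S$.
Then inclusion induces an isomorphism
$$I^2/\{I^2,I^2\}\simeq A_S/\{A_S,A_S\}=S\otimes(A/\{A,A\}).$$
In particular, every character of $\fh$ is the restriction of a trace.
\end{lemma}
\begin{proof}
Put $Q=\{I^2,I^2\}$. We have $A_S=S\oplus I$ and, by (\ref{square}),
$\{A_S,I^4\}\subset Q$. So the bracket induces a map
$$Y=\Lambda_S^2(I/I^4)\big/\Lambda_S^2(I^2/I^4)\longrightarrow A_S/Q$$
with image $\{A_S,A_S\}/Q$. It is equivariant for the Lie algebra~$I^2$. The
composite $Y\to A_S/I^2$ is filtered, and its graded components are obtained by
tensoring with $S$ the surjections
$$\Lambda^2V\to\C,\qquad V\otimes V_2\to V,\qquad V\otimes V_3\to0.$$
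It is therefore onto, which says that $A_S=I^2+\{A_S,A_S\}$. None of the three
displayed maps has a trivial $\fsp$-module in its kernel. Hence the kernel of
$Y\to A_S/I^2$ has no non-zero $I^2$-coinvariants. It maps into $I^2/Q$, on
which $I^2$ acts trivially, so it maps to zero. This says that
$I^2\cap\{A_S,A_S\}=Q$. For the last assertion take $S=\C$ and $I=\fm$.
\end{proof}

Let $E$ be any formal vector field at $x$ with $\Lie_E\omega=\omega$ and define
$D$ and $c_\tau$ as in Section~\ref{statements}. For any trace $\tau$, put
$$\rho_\tau(f)=\tau(f)+\tau(1)Df.$$
This vanishes on constants and is a $1$-cocycle of $\fa$ with values in~$M$.
\begin{proposition}\label{obstruction}
Let $c$ be a $2$-cocycle of $\fa$ with values in~$M/\C$. There are a constant
$v$, a trace $\tau$, and a linear map $\beta$ from $\fa$ to formal vector
fields such that
\begin{equation}\label{beta}
H_{c-v\Pi^3}=\partial\beta\quad\mbox{and}\quad
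\Lie_{\beta(f)}\omega=\rho_\tau(f)\,\omega.
\end{equation}
If $\dim X\geq4$, then $\tau(1)=0$. Whenever $\tau(1)=0$, the cocycle $c$ is
cohomologous to $v\Pi^3+c_\tau$.
\end{proposition}
\begin{proof}
Since $\fa/\fh$ is the tangent space at $x$, the $\fa$-module of formal tensor
fields of a given type is coinduced from its fibre at~$x$. By Shapiro's lemma,
restriction to $\fh$ and evaluation at $x$ induce an isomorphism in cohomology.
For vector fields, Lemma~\ref{Htwo} now gives $v$ and $\beta$ satisfying the
first equation of~(\ref{beta}).

As $\partial\beta$ takes values in symplectic vector fields,
$f\mapsto\Lie_{\beta(f)}\omega$ is a $1$-cocycle with values in formal
$2$-forms. For $f\in\fh$ we have $\rho_\tau(f)(x)=\tau(f)$. So, by
Lemmas~\ref{Hone} and~\ref{traces}, there are a trace $\tau$ and a formal
$2$-form $\eta$ with
$$\Lie_{\beta(f)}\omega=\rho_\tau(f)\,\omega+\Lie_{H_f}\eta.$$
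Put $\lambda=\iota_E\omega$, so that $d\lambda=\omega$ and
$\Lie_{H_f}\lambda=-d(Df)$. Applying $d$ to the last display shows that
$d\eta-\tau(1)\lambda\wedge\omega$ is $\fa$-invariant. It vanishes because
$\Lambda^3V$ has no invariants. Applying $d$ once more gives
$\tau(1)\omega^2=0$. Thus $\tau(1)=0$ if $\dim X\geq4$, and $d\eta=0$ in every
dimension. Write $\eta=\Lie_Z\omega$ and replace $\beta(f)$ by
$\beta(f)-[H_f,Z]$. This leaves $\partial\beta$ unchanged and gives the second
equation of~(\ref{beta}).

Finally, if $\tau(1)=0$, then $\beta(f)-\tau(f)E$ is symplectic and so is
$H_{b(f)}$ for a linear map $b:\fa\to M/\C$. The coboundary of
$f\mapsto\tau(f)E$ is $H_{c_\tau}$, whence $c=v\Pi^3+c_\tau+\partial b$.
\end{proof}

\section{The Moyal algebra and the proof of Theorem~\ref{general}}\label{moyal}
For $h\in t\C[[t]]$, let $M_h$ denote $M[[t]]$ with the operations
$$f\circ g=\sum_{r\geq0}\frac{h^r}{(2r)!}\Pi^{2r}(f,g),\qquad
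[f,g]=\sum_{r\geq0}\frac{h^r}{(2r+1)!}\Pi^{2r+1}(f,g).$$
These are the two parts of the Moyal product as in (\ref{star}), so they
satisfy the Jacobi identity, (\ref{leibniz}), and~(\ref{associator}). We shall
also use all our definitions modulo~$t^k$. By a \emph{lift} modulo $t^k$ we
mean a $\C[t]$-linear map $\phi:A[t]/(t^k)\to M[t]/(t^k)$ with $\phi(1)=1$ that
reduces modulo $t$ to the inclusion. A lift is injective.

The following is a form of the formal Darboux theorem.
\begin{lemma}\label{darboux}
For every Jordan--Lie structure modulo $t^k$, with parameter $h$, there is a
lift into $M_h/(t^k)$ that preserves both operations.
\end{lemma}
\begin{proof}
Suppose that $\phi$ preserves them modulo $t^j$, where $1\leq j<k$. Let
$\sigma,\kappa:A\times A\to M$ be the coefficients of $t^j$ in its failure to
preserve the product and the bracket. Both algebras satisfy (\ref{associator})
with the same $h$, which is divisible by $t$, so $\sigma$ is a symmetric
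Hochschild cocycle. It is a coboundary because $M$ is a module over the
formally smooth algebra~$A_\fm$. Correcting $\phi$ at order $t^j$, we may
suppose that $\sigma=0$.

By (\ref{leibniz}), $\kappa$ is then a formal bivector field, and by the Jacobi
identity it corresponds under $\omega$ to a closed $2$-form. The Poincar\'e
lemma gives $\kappa=\partial Z$ for a formal vector field~$Z$. A correction by
$t^jZ$ removes $\kappa$ and, since $Z$ is a derivation, keeps $\sigma=0$.
\end{proof}

Next we show that the product of two lifted functions is again globally
defined. The obstruction takes values in $N=M/A$, on which $A$ acts both by
multiplication and by brackets.
\begin{lemma}\label{closure}
Let $\tau$ be a trace with $\tau(1)=0$. Let $\sigma:A\times A\to N$ be symmetric
and bilinear, with $\sigma(1,\,\cdot\,)=0$, and suppose that
\begin{gather}
f\sigma(g,u)-\sigma(fg,u)+\sigma(f,gu)-u\sigma(f,g)=0,\label{harrison}\\
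\begin{split}
\{f,\sigma(g,u)\}-\sigma(\{f,g\},u)&-\sigma(g,\{f,u\})\\
&=\big(\tau(gu)-g\tau(u)-u\tau(g)\big)Ef.
\end{split}\label{equivariant}
\end{gather}
If $[\omega]\neq0$ in $H^2(X^\circ,\C)$, then $\tau=0$. If $\tau=0$, and either
$A=\{A,A\}$ or $H^1(X^\circ,\C)=0$, then $\sigma=0$.
\end{lemma}
\begin{proof}
Cover $X^\circ$ by principal open sets $X_s$ of $X$ over which the tangent
bundle has a symplectic basis. Fix one of them and put $S=A[1/s]$ and
$N_s=M[1/s]/S$. The kernel $I$ of the multiplication map $A_S\to S$ satisfies
the hypothesis of Lemma~\ref{traces}. Extend $\sigma$ and $\tau$ over $S$ to
maps $A_S\times A_S\to N_s$ and $A_S\to S$.

By (\ref{harrison}), $\sigma(FG,U)=\sigma(F,GU)$ for $F,U\in I$ and
$G\in A_S$. So the restriction of $\sigma$ to $I$ factors through the symmetric
square of the $A_S$-module~$I$. Locally, $I$ is the unit ideal or is generated
by a regular sequence, so this symmetric square is~$I^2$. Hence there is a
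unique $S$-linear map $b_s:I^2\to N_s$ with
$$\sigma(F,U)=b_s(FU)\quad\mbox{for }F,U\in I.$$
For $f\in A$, the derivation $\xi_f=H_f\otimes1+1\otimes H_f$ of $A_S$
preserves~$I$, and (\ref{equivariant}) becomes
\begin{equation}\label{horizontal}
\{f,b_s(F)\}-b_s(\xi_fF)=\tau(F)Ef\quad\mbox{for }F\in I^2.
\end{equation}
If $G=\sum s_i\otimes f_i\in I^2$, then $\sum s_i\,df_i=0$. Therefore
$\sum s_iH_{f_i}=0$ and $\sum s_iEf_i=0$, while
$\sum s_i\xi_{f_i}=\{G,\,\cdot\,\}$. So (\ref{horizontal}) gives
$b_s(\{G,F\})=0$. By Lemma~\ref{traces}, $b_s$ may be regarded as a map on
$S\otimes(A/\{A,A\})$, where $\xi_f$ acts as $H_f\otimes1$.

Fix $a\in A$ and let $u_s\in M[1/s]$ represent $b_s(1\otimes a)$. By
(\ref{horizontal}),
$$\{f,u_s\}-\tau(a)Ef\in A[1/s]\quad\mbox{for all }f\in A.$$
In other words, $Z_s=H_{u_s}+\tau(a)E$ is a regular vector field on~$X_s$. The
construction of $b_s$ commutes with shrinking $X_s$, so $u_s-u_{s'}$ is regular
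on~$X_s\cap X_{s'}$. The regular $1$-forms $\alpha_s=\iota_{Z_s}\omega$ satisfy
$$d\alpha_s=\tau(a)\omega,\qquad\alpha_s-\alpha_{s'}=d(u_s-u_{s'}).$$
This exhibits $\tau(a)\omega$ as a coboundary in the algebraic
\v{C}ech--de~Rham complex, which computes $H^*(X^\circ,\C)$
by~\cite{grothendieck}. The first assertion follows.

Suppose that $\tau=0$. If $H^1(X^\circ,\C)=0$, then $\alpha_s=df_s$ with
$f_s\in A[1/s]$. Hence $u_s-f_s$ is constant, and so $b_s=0$. If $A=\{A,A\}$,
then $b_s=0$ because its domain is zero. In either case, since
$A_S=S\oplus I$ and $\sigma(1,\,\cdot\,)=0$, the values of $\sigma$ vanish in
every~$N_s$. They are thus represented by elements of $\bigcap_sA[1/s]$, which
is $A$ by normality.
\end{proof}

We can now prove Theorem~\ref{general}. Fix a deformation
$[\enskip,\enskip]_t$ of~$\fa$ and suppose that, for some $k\geq1$, it is
induced modulo $t^k$ by a Jordan--Lie structure modulo~$t^k$. This holds for
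$k=1$, and it suffices to extend the structure by one order.

Take $\phi$ from Lemma~\ref{darboux}. Extend it arbitrarily to a lift modulo
$t^{k+1}$, extend $h$ as well, and work modulo $t^{k+1}$ from now on. Modulo
constants,
\begin{equation}\label{defect}
[\phi f,\phi g]-\phi[f,g]_t=t^kc(f,g),
\end{equation}
and the Jacobi identities show that $c$ is a cocycle of $\fa$ with values
in~$M/\C$. Adding $t^kb$ to $\phi$ adds $\partial b$ to $c$, and adding $6vt^k$
to $h$ adds~$v\Pi^3$. In each of the cases (a), (b), and (c), the trace in
Proposition~\ref{obstruction} has $\tau(1)=0$. So we may arrange that
$c=c_\tau$.

Let $B$ be the image of~$\phi$. It contains the constants, it is closed under
both operations modulo $t^k$, and $B\cap t^kM=t^kA$. Hence there are bilinear
maps $\sigma,\kappa:A\times A\to N$ such that
$$F\circ G\equiv t^k\sigma(f,g),\qquad[F,G]\equiv t^k\kappa(f,g)\pmod B$$
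whenever $F,G\in B$ reduce to $f,g$ modulo~$t$. By (\ref{defect}),
$\kappa(f,g)=\tau(f)Eg-\tau(g)Ef$ in~$N$. Now read (\ref{associator}) and
(\ref{leibniz}) modulo $B$, with arguments in~$B$. Since $ht^k=0$, the first
gives~(\ref{harrison}). The second gives
\begin{multline*}
\{f,\sigma(g,u)\}+\kappa(f,gu)\\
=\sigma(\{f,g\},u)+\sigma(g,\{f,u\})+u\kappa(f,g)+g\kappa(f,u),
\end{multline*}
which is~(\ref{equivariant}). In cases (a) and (b) we have $\tau=0$ because
$A=\C+\{A,A\}$. In case (c) we have $\tau=0$ by Lemma~\ref{closure}. In all
three cases, that lemma now gives $\sigma=0$.

Thus $B$ is closed under both Moyal operations. Transporting them by $\phi$
gives a Jordan--Lie structure modulo $t^{k+1}$. It extends the given one and,
by (\ref{defect}), it induces $[\enskip,\enskip]_t$. Theorem~\ref{general}
follows by induction.\hfill$\square$

\section{The proof of Theorem~\ref{smooth}}
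\begin{lemma}\label{exotic}
Let $E$ be a derivation of $A$ with $\Lie_E\omega=\omega$. Let $\tau$ be a
non-zero trace with $\tau(1)=0$ such that the functional $f\mapsto\tau(Df)$ is
a multiple of~$\tau$. Then, for every $k\geq1$,
$$[f,g]_t=\{f,g\}+t^kc_\tau(f,g)$$
is a deformation of $\fa$ that is not multiplicative.
\end{lemma}
\begin{proof}
The hypotheses give $\tau([f,g]_t)=0$. Hence the injective map
$f\mapsto H_f+t^k\tau(f)E$ takes $[\enskip,\enskip]_t$ to the commutator of
vector fields, which proves the Jacobi identity.

Suppose that the deformation is multiplicative and let $f\in A$. By
(\ref{leibniz}), $[f,f\circ f]=0$. The coefficient of $t^k$ in this equation
shows that
\begin{equation}\label{constant}
\{f,u\}+\tau(f)D(f^2)-\tau(f^2)Df
\end{equation}
is constant for some $u\in A$. At a smooth point where $df=0$ and $f=z$, its
value is $-\tau(f)z^2+\tau(f^2)z$.

Choose three smooth points and let $I$ be the product of the squares of their
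maximal ideals. At each point every $1$-jet is the jet of a sum of brackets, so
the Chinese remainder theorem gives $A=I+\{A,A\}$. Hence $\tau(I)\neq0$. We can
therefore choose $f$ with $\tau(f)\neq0$ that is critical at all three points,
with distinct critical values. Then a polynomial of degree two takes the same
value three times, which is impossible.
\end{proof}

Let $X$ be as in Theorem~\ref{smooth}. The map $f\mapsto[f\omega^n]$ identifies
$A/\{A,A\}$ with $H^{2n}(X,\C)$, as in~\cite{brylinski}. Indeed,
$\{f,g\}\omega^n$ is a fixed non-zero multiple of
$d(f\,dg\wedge\omega^{n-1})$, and the forms $f\,dg\wedge\omega^{n-1}$ span the
regular $(2n-1)$-forms. If $H^{2n}(X,\C)=0$ or $\omega$ is not exact, then
Theorem~\ref{general}(a) or (c) applies.

Otherwise, as $X$ is affine, $\omega=d\lambda$ for a regular
$1$-form~$\lambda$. Define $E$ by $\iota_E\omega=\lambda$. The traces form a
non-zero finite-dimensional space, and they all vanish on $1$ because
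$\omega^n$ is exact. The derivation $D$ acts on this space and has an
eigenvector, to which Lemma~\ref{exotic} applies.\hfill$\square$

\section{The proof of Theorem~\ref{conical} and its corollaries}
Let $E$ be the derivation that acts on $A_i$ by $i/d$, so that
$\Lie_E\omega=\omega$. The subspace $\{A,A\}$ is graded. So every trace is a
sum, finite on each function, of traces $\tau_e$ that vanish on $A_i$ for
$i\neq e$.

If $A_e\not\subset\{A,A\}$ for some $e>d$, there is a non-zero trace
$\tau=\tau_e$. The cocycle $c_\tau$ has degree~$-e$. Lemma~\ref{exotic} with
$k=e-d$ shows that $\{f,g\}+c_\tau(f,g)$ is a filtered deformation that is not
multiplicative.

For the converse, we use Namikawa's theorem~\cite{namikawa-pi} that the
algebraic fundamental group of $X^\circ$ is finite. It implies that
$H^1(X^\circ,\C)=0$. In particular, every regular symplectic vector field on
$X^\circ$ is $H_f$ for some $f\in A$.

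To include surfaces, we first extend the definition of~$c_\tau$. Call a trace
\emph{admissible} if $\tau(1)=0$ or $\dim X=2$. The operator $E+1$ is
invertible on $A$, and for admissible $\tau$ we put
$$\beta_\tau(f)=\big((E+1)^{-1}\rho_\tau(f)\big)E.$$
The formula $\Lie_{gE}\omega=(Eg+g)\omega$ holds if $g$ is constant or
$\dim X=2$. Hence $\Lie_{\beta_\tau(f)}\omega=\rho_\tau(f)\omega$. Since
$\rho_\tau$ is a cocycle, $\partial\beta_\tau$ takes values in regular
symplectic vector fields. So $\partial\beta_\tau=H_{c_\tau}$ for a cocycle
$c_\tau$ with values in~$\fa$, which agrees with (\ref{twist}) if $\tau(1)=0$.
The homogeneous component of $c_\tau$ of degree $-e$ is~$c_{\tau_e}$.

Use this same $E$ in Proposition~\ref{obstruction}. The trace obtained there is
admissible, and $\beta(f)-\beta_\tau(f)$ is a formal symplectic vector field.
Thus every $2$-cocycle of $\fa$ with values in $M/\C$ is cohomologous to
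$v\Pi^3+c_\tau$ for some constant $v$ and admissible trace~$\tau$.

Now assume that $A_e\subset\{A,A\}$ for all $e>d$, and let
$[\enskip,\enskip]_t=\sum t^jC_j$ come from a filtered deformation. Suppose
that, for some $k\geq1$, it is induced modulo $t^k$ by a graded Jordan--Lie
structure. As in Section~\ref{moyal}, we can arrange (\ref{defect}) with
$c=c_\tau$. This time $c_\tau$ takes values in $\fa$, so the image of $\phi$ is
closed under the bracket. The defect $\sigma$ of the product therefore
satisfies the hypotheses of Lemma~\ref{closure} with the zero trace, and so
$\sigma=0$. We obtain an extension of our Jordan--Lie structure modulo
$t^{k+1}$ that induces
$$[\enskip,\enskip]_t+t^kc_\tau.$$

It remains to make the extension graded and to remove~$c_\tau$. Let $m_k$,
$l_k$, and $h_k$ be the coefficients of $t^k$ in the product, the bracket,
and~$h$. The coefficients of $t^k$ in the axioms, together with the condition
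$$l_k\equiv C_k+c_\tau\pmod\C,$$
form an inhomogeneous linear system for $(m_k,l_k,h_k,\tau)$, and we have just
shown that it has a solution. Apart from $C_k$, its inhomogeneous terms are
built from coefficients of order less than $k$, all of which are homogeneous.
These terms have degree $-k$ in (\ref{associator}), degree $-d-k$ in
(\ref{leibniz}), and degree $-2d-k$ in the Jacobi identity. The unknown $h_k$
occurs only in (\ref{associator}), as $h_k\{g,\{f,u\}\}$, which has
degree~$-2d$.

We therefore get another solution by taking homogeneous components: keep the
part of $m_k$ of degree $-k$, the part of $l_k$ of degree $-d-k$, and the trace
$\tau_{d+k}$, and replace $h_k$ by zero unless $k=2d$. By assumption
$\tau_{d+k}=0$. So this solution is a graded Jordan--Lie structure that induces
$[\enskip,\enskip]_t$ modulo~$t^{k+1}$. Theorem~\ref{conical} follows by
induction.\hfill$\square$

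\medskip
For Corollary~\ref{orbits}, the variety
$X=\operatorname{Spec}\C[{\mathcal{O}}]$ is a conical symplectic singularity
(see~\cite{lmm}). The simply connected semisimple group acts transitively on
${\mathcal{O}}$, and its Lie algebra $\fg$ acts on $A=\C[{\mathcal{O}}]$ by
brackets with the components of the moment map. By complete reducibility,
$A=\C\oplus\fg\cdot A$. The subspace $\fg\cdot A$ is graded, so it contains
every $A_e$ with $e>0$, and it lies in~$\{A,A\}$. Hence Theorem~\ref{conical}
applies.

In Corollary~\ref{minimal}, $X={\mathcal{O}}\cup\{0\}$ has dimension at least
$4$, and ${\mathcal{O}}$ is the $\C^\times$-bundle of a negative line bundle
over a flag manifold with second Betti number one. The Gysin sequence gives
${\mathfrak{P}}=H^2({\mathcal{O}},\C)=0$. By the classification quoted in
Section~\ref{statements}, $A$ has only the trivial filtered Poisson deformation
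and exactly one filtered quantisation. The latter is ${\mathfrak{U}}(\fg)/J$
by~\cite{bj}, and Corollary~\ref{minimal} follows from Corollary~\ref{orbits}.

\end{document}
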